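\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\LL}{\mathcal L}
\newcommand{\DL}{\Delta\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{Growth laws at finite separation for the Lagrangian\\ descriptor difference of neighboring orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The difference $\DL$ between the Lagrangian descriptors of two orbits that start a distance $\sigma$ apart is an inexpensive chaos indicator, supported so far by simulations and heuristic upper bounds. We prove lower bounds for it, valid for the nonlinear dynamics and for arbitrarily long integration times $\tau$. In any dimension, under a nondegeneracy condition, a typical orbit with Lyapunov exponent $\lambda>0$ has $\DL=\sigma e^{\lambda\tau+o(\tau)}$ until the time $\lambda^{-1}\log(1/\sigma)$, and $\DL$ is unlikely to be small at any given later time. For area-preserving maps and Hamiltonian flows with two degrees of freedom, $\DL$ then either stays bounded in probability or grows at least like $\sqrt\tau$. No decay of correlations is assumed. We verify nondegeneracy for the H\'enon--Heiles system at every energy below escape and for the Chirikov Standard Map at every nonzero parameter. For the Standard Map we prove the square-root bound for all but countably many parameters. Explicit classification thresholds follow.
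\end{abstract}

\noindent\textbf{keywords:} Chaos indicator, Lagrangian descriptor, Hamiltonian dynamics, Nonuniform hyperbolicity.

\section{Introduction}

Regular and chaotic motions typically share the phase space of a conservative system, and telling them apart from finite orbit segments is a basic task in celestial mechanics, accelerator physics and chemical dynamics. Classical tools such as the Fast Lyapunov Indicator \cite{FLG} and the Smaller Alignment Index \cite{Sk} follow tangent vectors. A more recent family of indicators \cite{Hi,Da,Ca} uses instead the dependence on the initial condition of a Lagrangian descriptor (LD), that is, of a scalar such as arclength accumulated along the orbit \cite{Ma,Lo}.

The simplest member of this family is due to Jim\'enez-L\'opez and Garc\'ia-Garrido \cite{JG}. It is the difference $\DL$ between the LDs of an orbit and of one random neighbor at distance $\sigma$. They report close agreement with the Smaller Alignment Index, and argue heuristically that $\DL$ has a linear upper bound on regular orbits and an exponential upper bound on chaotic ones. In later work on a single orbit \cite{JG2}, they show that the fluctuations of the arclength are bounded on Diophantine tori. On ergodic regions they obtain fluctuations of order $\sqrt\tau$, assuming integrable correlations and a positive diffusion constant. Infinitesimal growth rates seen through an observable are also studied in \cite{AT}.

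These results leave open why $\DL$ works. Detecting chaos requires a lower bound, and the increments of $\DL$ can cancel. Moreover, the indicator is used long after linearization has failed. For the chaotic orbit displayed in \cite{JG}, $\lambda\approx0.04$ and $\sigma=10^{-8}$, so the separation saturates near $\lambda^{-1}\log(1/\sigma)\approx460$, whereas orbits are classified at $\tau=10^4$. Exponential growth cannot persist that long, because $\DL=O(\tau)$. Finally, integrable correlations are not known for the benchmark systems.

In this paper we prove two-sided bounds before saturation and lower bounds at all later times, including a bound of order $\sqrt\tau$ that needs no mixing hypothesis. We also prove the linear bound on Diophantine tori. The proofs rest on Pesin theory \cite{Pe,Ru,BP} and on the symbolic dynamics of \cite{Sa13,Sa11,LS,LLS}. The criterion that separates bounded from square-root growth is of Liv\v sic type \cite{Li}. Bounding fluctuations from below by a perturbation that barely changes the measure is the idea behind the Cram\'er--Rao inequality and Chatterjee's method \cite{Ch}; our perturbation inserts turns around a periodic orbit. To check the criterion for the Standard Map we use Ax's transcendence theorem \cite{Ax}.

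Section~\ref{sec:LD} defines the indicator, states its growth laws and proves them. Section~\ref{sec:res} verifies their hypotheses for the benchmark systems and derives thresholds. Section~\ref{sec:con} gives the conclusions and the remaining limitations.

\section{Lagrangian descriptors}\label{sec:LD}

Let $\varphi_t$ be a $C^\infty$ flow, or the iterates of a $C^\infty$ diffeomorphism, on a closed connected Riemannian manifold $M$ of dimension $n\ge2$. We assume that it preserves a smooth volume. The forward LD with integrand $\F$ is
\begin{equation}
\LL_\tau(x)=\int_0^\tau\F(\varphi_tx)\,dt\qquad\text{or}\qquad \LL_\tau(x)=\sum_{t=0}^{\tau-1}\F(\varphi_tx).
\end{equation}
For the arclength LD, $\F$ is the norm $\|\mathbf f\|$ of the vector field, or the length of one step of the map. Times are rounded to integers for maps. The letter $C$ denotes constants that may change from line to line.

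Arclength is not smooth at fixed points, and may jump when coordinates are reduced modulo one. We therefore assume only that $\F$ is bounded, and is $C^\infty$ with bounded gradient outside a closed set $\N$ whose $r$-neighborhood has volume $O(r)$. For flows we require $\N$ to be invariant. Then
\begin{equation}\label{eq:lip}
|\F(x)-\F(y)|\le C\,d(x,y)+C\,\one\{d(x,\N)\le d(x,y)\},
\end{equation}
and the Borel--Cantelli lemma gives, for almost every $x$,
\begin{equation}\label{eq:slow}
\inf_t\, e^{\varepsilon|t|}\,d(\varphi_tx,\N)>0\qquad\text{for all }\varepsilon>0.
\end{equation}
For flows, the invariance of $\N$ extends \eqref{eq:slow} from integer to real times.

\subsection{The difference of Lagrangian descriptors as a chaos indicator}

Fix an invariant set $X$ of positive volume, with normalized volume $\mu$. Draw $x$ from $\mu$ and, independently, a uniform unit vector $v\in\R^n$. The indicator of \cite{JG} is
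\begin{equation}
\DL=|\LL_\tau(x+\sigma v)-\LL_\tau(x)|.
\end{equation}
The sum $x+\sigma v$ is formed in fixed smooth coordinates on an open set of full measure. Limits are taken as $\sigma\to0$, with $\tau=\tau(\sigma)\to\infty$ at an \emph{arbitrary} rate.

Translations are continuous in $L^1$, so the law of $x+\sigma v$ tends to $\mu$ in total variation. In particular, the neighbor lies in $X$ with probability tending to one. A compact invariant region of a Hamiltonian system in $\R^{2d}$ is therefore covered too: cut off the Hamiltonian and $\F$ far away, and work on a large torus.

Let $\lambda(x)\ge0$ be the maximal Lyapunov exponent and $E(x)$ its Oseledets space. We call $x$ \emph{chaotic} if $\lambda(x)>0$. At almost every chaotic point, the formula
\begin{equation}
G(x)=\int_0^\infty d(\F\circ\varphi_{-t})(x)\big|_{E(x)}\,dt
\end{equation}
defines a linear form on $E(x)$, because the integrand decays exponentially. For maps we sum over $t\ge1$. Our nondegeneracy condition is
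\begin{equation}\label{eq:N}
G(x)\ne0\quad\text{for $\mu$-almost every chaotic }x.\tag{N}
\end{equation}
Some condition is needed: a unit-speed Anosov flow is chaotic, yet its arclength gives $\DL\equiv0$.

\subsection{Growth of $\DL$ on chaotic and regular orbits}

\begin{theorem}\label{th:1}
Let $\varepsilon>0$ and $0<\eta(\sigma)\to0$. With probability tending to one,
\begin{equation}\label{eq:up}
\DL\le\sigma e^{(\lambda(x)+\varepsilon)\tau}.
\end{equation}
If \eqref{eq:N} holds, then with probability tending to one either $\lambda(x)=0$ or
\begin{equation}\label{eq:low}
\DL>\min\{\eta(\sigma),\ \sigma e^{(\lambda(x)-\varepsilon)\tau}\}.
\end{equation}
\end{theorem}

For the next result, $\varphi$ is a map of an orientable surface, or a three-dimensional flow without equilibria and with $\N=\emptyset$. The chaotic set is then, up to a null set, a countable union of ergodic components of positive volume \cite{Pe,BP}. We call them \emph{chaotic components}.

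\begin{theorem}\label{th:2}
Let $X$ be a chaotic component with exponent $\lambda$. Put $c=\int\F\,d\mu$ and $\tau_*=\lambda^{-1}\log(1/\sigma)$. Exactly one of the following holds.
\begin{itemize}
\item[(a)] The family $\LL_\tau-c\tau$, $\tau>0$, is bounded in probability, and so is $\DL$ for every choice of $\tau(\sigma)$.
\item[(b)] There is a constant $C$ such that, for all $\varepsilon,\delta>0$ and every choice of $\tau(\sigma)\ge(1+\varepsilon)\tau_*$,
\begin{equation}\label{eq:sqrt}
\limsup_{\sigma\to0}\ \PP\big(\DL\le\delta\sqrt{\tau-\tau_*}\,\big)\le C\sqrt\delta.
\end{equation}
\end{itemize}
\end{theorem}

The order $\sqrt\tau$ is optimal. If correlations are integrable, as for a smooth observable of an area-preserving Anosov map, then $\LL_\tau$ has variance $O(\tau)$, so $\DL/\sqrt\tau$ is bounded in probability.

For a Hamiltonian flow or a symplectic map, call $x$ \emph{regular} if it lies on a $C^\infty$ invariant Lagrangian torus whose dynamics is smoothly conjugate to a Diophantine translation. For maps, invariance under an iterate suffices.

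\begin{theorem}\label{th:3}
Suppose that $\sigma\tau\to0$. If $x$ is regular and its orbit closure avoids $\N$, then $\DL\le C(x)\,\sigma\tau$ for small $\sigma$ and all $v$. Without the condition on $\N$, the ratio $\DL/(\sigma\tau^2)$ is bounded in probability on any measurable set of regular points.
\end{theorem}

\subsection{Exponential growth and saturation}

Both lower bounds use the following lemma. It allows us to move one of the two initial conditions by much less than $\sigma$ while holding the other fixed.

\begin{lemma}\label{lem:move}
For each $\sigma$ let $y,y'$ be random points, with $y$ measurable with respect to a sigma-algebra $\mathcal A$. Assume that $y$ has law $\mu$, that the law of $y'$ tends to $\mu$ in total variation, and that $d(y,y')/\sigma\to0$ in probability. Then, for any $R=R(\sigma)$,
\begin{equation}\label{eq:move}
\PP(\DL\le R)^2\le\mathbb E\,\sup_{\alpha\in\R}\PP\big(|\LL_\tau(y')-\alpha|\le2R\ \big|\ \mathcal A\big)+o(1).
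\end{equation}
\end{lemma}

\begin{proof}
Let $v'$ be an independent copy of $v$. Conditioning on $x$ and applying the Cauchy--Schwarz inequality gives
\[
\PP(\DL\le R)^2\le\PP\big(|\LL_\tau(x+\sigma v)-\LL_\tau(x+\sigma v')|\le2R\big).
\]
The vector $w=v'-v$ has a density $p$, since $(v,v')\mapsto w$ is a submersion where $v'\ne\pm v$. Take $w$ independent of $(\mathcal A,y')$. The pairs
\[
(x+\sigma v,\ x+\sigma v'),\qquad(y',\ y'+\sigma w),\qquad(y',\ y+\sigma w)
\]
have laws within $o(1)$ of each other in total variation. For the first two, this is because both $(x+\sigma v,w)$ and $(y',w)$ have laws tending to $\mu\times p\,dw$. For the last two, the distance is at most $\mathbb E\|p(\cdot+(y'-y)/\sigma)-p\|_1+o(1)$, which tends to zero. In the third pair, condition on $\mathcal A$ and $w$, and take $\alpha=\LL_\tau(y+\sigma w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
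\emph{Upper bound.} Put $a_{T,r}(x)=\sup_{d(x,z)\le r}\log^+\|D\varphi_T(z)\|$. Then $a_{T,r}/T\to\lambda$ in $L^1$ as first $r\to0$ and then $T\to\infty$. Taking the Birkhoff limit under $\varphi_T$ is an $L^1$ contraction that fixes $\lambda$. Passing to an almost everywhere convergent sequence, we find for almost every $x$ values of $T$ and $r$ with
\[
P_k:=\exp\sum_{j<k}a_{T,r}(\varphi_{jT}x)\le C(x)\,e^{(\lambda+\varepsilon)kT}.
\]
The sequence $P_k$ is nondecreasing. If $P_k\,d(x,y)\le r$, induction gives $d(\varphi_{kT}x,\varphi_{kT}y)\le P_k\,d(x,y)$. Otherwise the same bound holds with an extra factor $\operatorname{diam}(M)/r$. Hence
\[
d(\varphi_tx,\varphi_ty)\le C(x)\,e^{(\lambda+\varepsilon)t}d(x,y)\qquad\text{for all $y$ and }t\ge0.
\]
If $\sigma e^{(\lambda+3\varepsilon)\tau}\le1$, the two orbits stay within $C(x)e^{-2\varepsilon\tau}$ up to time $\tau$. For large $\tau$, \eqref{eq:lip} and \eqref{eq:slow} then give $\DL\le C(x)\tau\sigma e^{(\lambda+\varepsilon)\tau}$. In the opposite case, $\DL\le C\tau\le C\tau\sigma e^{(\lambda+3\varepsilon)\tau}$. This proves \eqref{eq:up} with $4\varepsilon$ in place of $\varepsilon$.

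\emph{Lower bound.} Fix $0<\lambda_0<\lambda_1<\lambda_2$, and replace $X$ by $X\cap\{\lambda>\lambda_2\}$, assuming this set has positive volume. We use the existence and absolute continuity of the local strong unstable manifolds tangent to $E$ \cite{Pe,Ru}, \cite[Chs.~7--8]{BP}, in the following form. A point with law $\mu$ can be written as $z=\gamma(s)$, where $\gamma$ is a random $C^1$ embedding of an open ball of dimension $\dim E(z)$, and:
\begin{itemize}
\item given $\gamma$, the parameter $s$ has a density;
\item the range of $D\gamma(s)$ is $E(z)$;
\item $\varphi_{-t}\circ\gamma$ has Lipschitz constant at most $C(\gamma)e^{-\lambda_2t}$ for $t\ge0$.
\end{itemize}
Set
\[
R=\min\{\eta,\sigma e^{\lambda_0\tau}\},\qquad\rho=\min\{\sqrt\eta,\sigma e^{\lambda_1\tau}\}.
\]
Then $\rho\to0$, $R/\rho\to0$ and $\rho e^{-\lambda_2\tau}/\sigma\to0$. Given $(\gamma,s)$, draw $\xi$ uniformly from the unit ball. Put $z'=\gamma(s+\rho\xi)$, or $z'=z$ if this is undefined. Continuity of translations in $L^1$, applied for each $\gamma$, shows that the law of $z'$ tends to $\mu$ in total variation. Thus Lemma~\ref{lem:move} applies to $y=\varphi_{-\tau}z$ and $y'=\varphi_{-\tau}z'$, with $\mathcal A$ generated by $(\gamma,s)$.

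Fix a typical $(\gamma,s)$. By \eqref{eq:slow}, once $\rho$ is small we have $d(\varphi_{-t}z,\varphi_{-t}z')<d(\varphi_{-t}z,\N)$ for all $t\ge0$. The integrand below is therefore bounded by $Ce^{-\lambda_2t}$, and dominated convergence gives
\[
\frac{\LL_\tau(y')-\LL_\tau(y)}\rho=\int_0^\tau\frac{\F(\varphi_{-t}z')-\F(\varphi_{-t}z)}\rho\,dt\ \longrightarrow\ G(z)\,D\gamma(s)\,\xi .
\]
For maps the integral is a sum over $1\le t\le\tau$. By \eqref{eq:N} the limit has a continuous distribution function, so the conditional distribution functions converge uniformly. Since $R/\rho\to0$, the supremum in \eqref{eq:move} tends to zero almost surely. Hence $\PP(\DL\le R)\to0$.

Finally, countably many sets $\{\lambda_2<\lambda<\lambda_0+\varepsilon\}$ cover the chaotic set, and finitely many cover all but an arbitrarily small part of it. On each of them, $\DL>R$ implies \eqref{eq:low}.
\end{proof}

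\subsection{Square-root growth after saturation}

We now prove Theorem~\ref{th:2}. By Pesin's entropy formula and Ruelle's inequality, $\mu$ is an equilibrium measure of positive entropy for the geometric potential. It therefore has the following symbolic model; see \cite{Sa13} and \cite[\S\S2--4, 5.2]{Sa11} for maps, and \cite{LS} and \cite[\S3 and the treatment of the geometric potential]{LLS} for flows. Both rely on \cite{BS}.

There are a transitive two-sided countable Markov shift $(\Sigma,S)$, an ergodic invariant probability $\nu$ of full support, a map $\pi:\Sigma\to M$, a function $r$ bounded away from $0$ and $\infty$, and constants $C_0$ and $\vartheta<1$ with these properties.
\begin{itemize}
\item We have $\pi(S\omega)=\varphi_{r(\omega)}\pi(\omega)$. If $(\omega,s)$ has the normalized law $\nu\times ds$ on $\{0\le s<r(\omega)\}$, then $z=\varphi_s\pi(\omega)$ has law $\mu$. For maps, $r=1$ and $s=0$, and periodic sequences code hyperbolic periodic orbits.
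\item If $\omega_i=\omega'_i$ for $|i|<k$, then $d(\pi\omega,\pi\omega')$ and $|r(\omega)-r(\omega')|$ are at most $C_0\vartheta^k$.
\item The conditional probability $g(\omega)=\nu(\omega_0\mid\omega_1,\omega_2,\dots)$ has a positive version such that $|\log g(\omega)-\log g(\omega')|\le C_0\vartheta^k$ whenever $k\ge1$ and $\omega_i=\omega'_i$ for $0\le i\le k$.
\end{itemize}

Put $h(\omega)=\LL_{r(\omega)}(\pi\omega)-c\,r(\omega)$. If $\omega_i=\omega'_i$ for $|i|<k$, then \eqref{eq:lip} gives
\begin{equation}\label{eq:h}
|h(\omega)-h(\omega')|\le B_k(\omega):=C\vartheta^k+C\,\one\{d(\pi\omega,\N)\le C_0\vartheta^k\}.
\end{equation}
The indicator function is absent for flows. Since $\|B_k\|_{L^2(\nu)}=O(\vartheta^{k/2})$, the function $B=\sum_{j\in\mathbb Z}B_{|j|}\circ S^j$ belongs to $L^2(\nu)$.

Call a periodic orbit \emph{admissible} if it is coded by a periodic sequence and avoids $\N$.

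\begin{lemma}\label{lem:close}
Admissible orbits come arbitrarily close to $\mu$-almost every point. If $\F$ has mean $c$ on all of them, then alternative (a) holds.
\end{lemma}

\begin{proof}
For almost every $\omega$ there is $N$ such that $d(\pi S^j\omega,\N)>C_0\vartheta^{N+|j|}$ for all $j$. Fix $N$, and let $A$ be a set of positive measure of such sequences that share their coordinates in $[-N,N]$. Suppose that $\omega,S^q\omega\in A$, and let $\bar\omega$ be the periodic repetition of $\omega_0\dots\omega_{q-1}$. It agrees with $\omega$ on $[-N,q+N]$, so
\[
d(\pi S^j\omega,\pi S^j\bar\omega)\le C_0\vartheta^{N+\min(j,q-j)}<d(\pi S^j\omega,\N)\qquad(0\le j<q).
\]
Thus $\bar\omega$ codes an admissible orbit, and $\sum_{j<q}|h(S^j\omega)-h(S^j\bar\omega)|\le C$. The first claim follows from Poincar\'e recurrence, because $N$ can be arbitrarily large.

Under the hypothesis of the second claim, the sum of $h$ between any two visits to $A$ is bounded by $C$. The time until the first visit after $0$, and the time since the last visit before $\tau$, are almost surely finite. By stationarity their laws do not depend on $\tau$. Hence $\LL_\tau-c\tau$ is bounded in probability. So is $\DL$, because the law of $x+\sigma v$ tends to $\mu$ in total variation.
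\end{proof}

To describe the unstable leaves we use the usual time correction (see \cite[\S2]{LLS}). Fix one future for each symbol, and let $\omega^*$ be $\omega$ with its future replaced by the one assigned to $\omega_0$. The function
\[
b(\omega)=\sum_{k\ge1}\big[r(S^{-k}\omega)-r(S^{-k}\omega^*)\big]
\]
is bounded. Let $\mathcal G$ be the sigma-algebra generated by $(\omega_i)_{i\le0}$ and $s+b(\omega)$.

\begin{lemma}\label{lem:anti}
Suppose that the mean of $\F$ on some admissible orbit differs from $c$. Then there is $C$ such that, for every $\delta>0$, as $\tau\to\infty$,
\[
\PP\big(|\LL_\tau(z)-\alpha|\le\delta\sqrt\tau\big)\le C\delta+o(1),
\]
uniformly over $\mathcal G$-measurable random variables $\alpha$.
\end{lemma}

\begin{proof}
\emph{Step 1: inserting a loop.} Let $a_0\dots a_{q-1}$ be a word that codes $N$ turns of the orbit's periodic sequence. On the cylinder $[a_0]=\{\omega_0=a_0\}$, define $T$ by inserting this word at position $0$:
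\[
T\omega=\dots\omega_{-2}\,\omega_{-1}\,.\,a_0\dots a_{q-1}\,\omega_0\,\omega_1\dots
\]
Let $D\ne0$ be the sum of $h$ over one turn. Changing the sign of $\F$ if necessary, assume $D>0$. The orbit is at positive distance from $\N$, so \eqref{eq:h} gives $\sum_{0\le j<q}h(S^jT\omega)=ND+O(1)$, uniformly in $N$ and $\omega$. Fix $N$ so large that
\begin{equation}\label{eq:H0}
\sum_{0\le j<q}h(S^jT\omega)\ge H_0:=\frac{1+\int B\,d\nu}{\nu[a_0]}\qquad\text{on }[a_0].
\end{equation}

\emph{Step 2: integration by parts.} The map $T$ is a bijection of $[a_0]$ onto a cylinder. Expressing the measures of cylinders through $g$ shows that its Jacobian with respect to $\nu$ is
\[
J(\omega)=\prod_{j=0}^{q-1}g(S^jT\omega)\ \prod_{k\ge1}\frac{g(S^{-k}T\omega)}{g(S^{-k}\omega)}.
\]
The logarithm of the $k$-th quotient is $O(\vartheta^k)$, so $\log J$ is bounded and H\"older. Hence $\zeta=\one_{T[a_0]}/(J\circ T^{-1})-\one_{[a_0]}$ is bounded and H\"older, and $\int_{[a_0]}(u\circ T-u)\,d\nu=\int u\zeta\,d\nu$ for bounded measurable $u$.

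Let $m=\lfloor\tau/(2\sup r)\rfloor$ and $T_k=S^{-k}TS^k$. Write $\sum'$ for the sum over those $1\le k\le m$ with $\omega_k=a_0$. By shift invariance,
\begin{equation}\label{eq:ibp}
\int{\sum}'(u\circ T_k-u)\,d\nu=\int uZ\,d\nu,\qquad Z=\sum_{k=1}^m\zeta\circ S^k.
\end{equation}
To compare sums along $\omega$ and $T_k\omega$, match position $j$ of $\omega$ with position $j$ of $T_k\omega$ if $j<k$, and with position $j+q$ if $j\ge k$. In $Z$, matched terms differ by an amount exponentially small in $|j-k|$, and at most $2q$ terms are unmatched. Thus $|Z\circ T_k-Z|\le C$. Taking $u=Z$ in \eqref{eq:ibp} gives
\begin{equation}\label{eq:Z}
\int Z^2\,d\nu\le Cm.
\end{equation}
This estimate takes the place of decay of correlations.

\emph{Step 3: the effect of one insertion.} An insertion delays the rest of the orbit, so we smooth the endpoint. Let $\ell=\lceil\tau^{1/4}\rceil$. Let $\chi$ equal $1$ up to $\tau$, equal $0$ after $\tau+\ell$, and be linear in between. Put
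\[
t_j(\omega)=\sum_{0\le i<j}r(S^i\omega),\qquad W(\omega)=\sum_{j\ge0}\chi(t_j(\omega))\,h(S^j\omega).
\]
Then $\LL_\tau(z)=c\tau+W(\omega)+O(\ell)$. For large $\tau$, the increment $\Delta_k=W(T_k\omega)-W(\omega)$ consists of three parts.

The inserted terms have weight $1$, so their sum is bounded and is at least $H_0$ by \eqref{eq:H0}. The changes of $h$ at matched positions contribute at most $B(S^k\omega)$ in absolute value, by \eqref{eq:h}. The changes of weight contribute
\begin{equation}\label{eq:weights}
\sum_{j\ge k}\big[\chi(t_{j+q}(T_k\omega))-\chi(t_j(\omega))\big]\,h(S^j\omega).
\end{equation}
Here $t_{j+q}(T_k\omega)-t_j(\omega)=s_k(\omega)+O(\vartheta^{j-k})$, with $s_k$ uniformly bounded. The bracket vanishes unless $t_j\in[\tau-C,\tau+\ell+C]$, and then $j-k\ge m-C$. In that range it equals $-s_k/\ell+O(\vartheta^m)$, except for boundedly many $j$, for which it is $O(1/\ell)$. So \eqref{eq:weights} is $O(e_\tau)$, where
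\[
e_\tau(\omega)=\frac1\ell\Big(1+\Big|\sum_{\tau\le t_j\le\tau+\ell}h(S^j\omega)\Big|\Big).
\]
The inner sum is $\LL_\ell(\varphi_\tau z)-c\ell+O(1)$. Thus $e_\tau$ is bounded, and it tends to $0$ in $L^1(\nu)$ by stationarity and the ergodic theorem.

We conclude that $|\Delta_k|\le C+B\circ S^k$ and that
\begin{equation}\label{eq:drift}
\frac1m{\sum}'\Delta_k\ \ge\ \frac1m\sum_{k=1}^m\big(H_0\one_{[a_0]}-B\big)\circ S^k-Ce_\tau .
\end{equation}
By the ergodic theorem, the right side tends to $1$ in $L^1(\nu)$.

\emph{Step 4: conclusion.} First let $\alpha$ depend only on $(\omega_i)_{i\le0}$, so that $\alpha\circ T_k=\alpha$. Put $Y=(W-\alpha)/R$ and take $u=\arctan Y$ in \eqref{eq:ibp}. Taylor's formula gives
\[
{\sum}'(u\circ T_k-u)\ge\frac{\sum'\Delta_k}{R\,(1+Y^2)}-\frac{\sum'\Delta_k^2}{R^2}.
\]
Integrating, and using \eqref{eq:Z}, \eqref{eq:drift} and $B\in L^2$, we obtain
\[
\frac mR\Big(\int\frac{d\nu}{1+Y^2}-o(1)\Big)-\frac{Cm}{R^2}\le C\sqrt m.
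\]
Therefore $\nu(|W-\alpha|\le R)\le CR/\sqrt m+C/R+o(1)$, uniformly in $\alpha$. Take $R=2\delta\sqrt\tau$, which absorbs the error $O(\ell)$. This proves the lemma for maps.

For flows, the law of $(\omega,s+b(\omega))$ is at most a constant times the product of $\nu$ and Lebesgue measure on a bounded interval. Apply the estimate for each value of the second coordinate and integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
The alternatives exclude each other. By Lemma~\ref{lem:close}, it suffices to prove (b) under the hypothesis of Lemma~\ref{lem:anti}.

Let $(\omega,s)$ and $(\omega',s')$ be conditionally independent copies given $\mathcal G$, with images $z$ and $z'$. The two sequences have the same past, and $s+b(\omega)=s'+b(\omega')$. Hence the backward orbits of $z$ and $z'$ reach the $O(\vartheta^j)$-close points $\pi S^{-j}\omega$ and $\pi S^{-j}\omega'$ at times that differ by $O(\vartheta^j)$. They converge exponentially, so $z'$ lies on the unstable manifold of $z$. As $\lambda$ is the only positive exponent, the unstable manifold theorem \cite{Ru} gives, almost surely,
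\[
\limsup_{t\to\infty}\frac1t\log d(\varphi_{-t}z,\varphi_{-t}z')\le-\lambda .
\]
By \eqref{eq:lip} and \eqref{eq:slow}, the variable $\Xi=\sup_{t}|\LL_t(\varphi_{-t}z)-\LL_t(\varphi_{-t}z')|$ is almost surely finite.

Take $t=(\tau+\tau_*)/2$, $y=\varphi_{-t}z$ and $y'=\varphi_{-t}z'$. Both points have law $\mu$, and $d(y,y')/\sigma\to0$ because $t\ge(1+\varepsilon/2)\tau_*$. Also
\[
|\LL_\tau(y')-\LL_t(y)-\LL_{\tau-t}(z')|\le\Xi .
\]
Apply Lemma~\ref{lem:move} with $R=\delta\sqrt{\tau-\tau_*}$ and with $\mathcal A$ generated by $(\omega,s)$. By conditional independence,
\[
\PP(\DL\le R)^2\le\mathbb E\sup_{\alpha\in R\mathbb Z}\PP\big(|\LL_{\tau-t}(z')-\alpha|\le4R\ \big|\ \mathcal G\big)+\PP(\Xi>R)+o(1).
\]
The supremum is over a countable set, so a nearly maximizing $\alpha$ can be chosen $\mathcal G$-measurably. Since $\tau-t=(\tau-\tau_*)/2\to\infty$, Lemma~\ref{lem:anti} bounds the right side by $C\delta+o(1)$.
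\end{proof}

The proof gives a criterion that we use below: \emph{(a) holds if and only if $\F$ has mean $c$ on every admissible orbit.}

\subsection{Linear growth on invariant tori}

Neighboring regular orbits generally separate linearly in time, so integrating their distance gives only $O(\sigma\tau^2)$. The linear bound comes from a cancellation, obtained by the classical small-divisor argument that is applied to a single orbit in \cite{JG2}.

\begin{proof}[Proof of Theorem~\ref{th:3}]
Near the torus there are symplectic coordinates $(\theta,I)$ in which the torus is $\{I=0\}$ and the Hamiltonian is $\mathrm{const}+\varpi\cdot I+O(|I|^2)$. Thus $\dot\theta=\varpi+O(|I|)$ and $\dot I=O(|I|^2)$. While $\sigma t$ is small, the neighbor satisfies $I(t)=O(\sigma)$, so the two orbits are within $C(x)\sigma(1+t)$ of each other.

If the torus avoids $\N$, the Diophantine condition gives a smooth solution $u$ of $\F(\theta,0)=\bar\F+\varpi\cdot\nabla u(\theta)$, where $\bar\F$ is the mean over the torus. Along both orbits,
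\[
\LL_\tau=\bar\F\tau+u(\theta(\tau))-u(\theta(0))+O(\sigma\tau),
\]
and subtraction proves the first claim. For maps, pass to an iterate that preserves the torus and sum $\F$ over the corresponding steps. Symplecticity gives $(\theta,I)\mapsto(\theta+\varpi+O(|I|),\,I+O(|I|^2))$, and we use $u(\theta+\varpi)-u(\theta)$ in place of $\varpi\cdot\nabla u$.

For the second claim, discard a set of small measure so that $C(x)\le C$. By \eqref{eq:lip}, the integrands then differ at time $t\le\tau$ by at most $C\sigma\tau+C\one\{d(\varphi_tx,\N)\le C\sigma\tau\}$. This has expectation $O(\sigma\tau)$. Integrate over $t$ and apply Markov's inequality.
\end{proof}

\section{Results}\label{sec:res}

We turn to the two benchmarks of \cite{JG}. The H\'enon--Heiles Hamiltonian \cite{HH} is
\begin{equation}
\mathcal H=\tfrac12(p_x^2+p_y^2)+\tfrac12(x^2+y^2)+x^2y-\tfrac13y^3 .
\end{equation}
For $0<\mathcal E<1/6$, the level $\mathcal H=\mathcal E$ has a compact component $M_{\mathcal E}$, a connected analytic manifold without equilibria. The Standard Map \cite{Chi} is
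\begin{equation}
y_{k+1}=y_k+\kappa\sin2\pi x_k,\qquad x_{k+1}=x_k+y_{k+1}\pmod1,\qquad\kappa=\frac K{2\pi}.
\end{equation}
Its $k$-th step has length $\sqrt{Q_k}$, where
\begin{equation}\label{eq:Q}
Q_k=(y_{k+1}+i_k)^2+(\kappa\sin2\pi x_k+j_k)^2
\end{equation}
and $i_k,j_k$ are piecewise constant integers. Our results hold both for the distance on the torus and for the Euclidean distance between representatives in $[0,1)^2$. The set $\N$ consists of the fixed points and the finitely many arcs where the integers of one step jump.

\subsection{Nondegeneracy of the arclength}

\begin{proposition}\label{pr:N}
The arclength LD satisfies \eqref{eq:N} in the following cases:
\begin{itemize}
\item[(i)] the H\'enon--Heiles system on every $M_{\mathcal E}$, and on every region $\bigcup_{\mathcal E_1\le\mathcal E\le\mathcal E_2}M_{\mathcal E}$ with $0<\mathcal E_1<\mathcal E_2<1/6$;
\item[(ii)] any compact invariant set of positive volume in $\R^{2d}$ for $\mathcal H=|p|^2/2+V(q)$, where $V$ is analytic on $\R^d$ and has a critical point whose Hessian eigenvalues $\varpi_i^2$ are positive, distinct and different from $1$;
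\item[(iii)] the Standard Map with any $K\ne0$.
\end{itemize}
\end{proposition}

Case (ii) includes Fermi--Pasta--Ulam--Tsingou chains of $d$ particles with fixed ends when $3\nmid d+1$, since $\varpi_i=2\sin\frac{i\pi}{2(d+1)}$.

\begin{proof}
Suppose that $A=\{\lambda>0,\ G=0\}$ has positive measure. The definition of $G$ gives
\begin{equation}\label{eq:coc}
G(\varphi_tz)\circ D\varphi_t(z)=G(z)+d\LL_t(z)\big|_{E(z)} .
\end{equation}
So $d\LL_t(z)$ vanishes on $E(z)$ whenever $z,\varphi_tz\in A$.

\emph{Flows.} Almost every $z\in A$ returns to $A$ at a set of times of positive measure. For $e\in E(z)$, the analytic function $t\mapsto d\LL_t(z)e$ therefore vanishes identically. Now
\[
\F^2=2\mathcal H+U,\qquad U=|\nabla V|^2-2V .
\]
Moreover $d\mathcal H\,e=0$, because $\mathcal H$ is conserved and $D\varphi_{-t}e\to0$. Hence $d(U\circ\varphi_t)e=0$ for all $t$. Equivalently, $e$ is annihilated by the differentials of all the time derivatives of $U$.

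It suffices to find one point, on $M_{\mathcal E}$ in case (i), where only the zero vector has this property. This is the observability rank condition of \cite{HK}. A determinant of these differentials is then a nonzero analytic function, so its zero set is null and cannot contain almost all of $A$.

In case (i), $U=4x^2y-\frac43y^3+(x^2+y^2)^2$. Start at the origin with momentum $(s,0)$, where $s=\sqrt{2\mathcal E}$. Vary the position by $(\xi_1,\xi_2)$ and the momentum by $(\eta_1,\eta_2)$. The equations of motion and their linearization give
\begin{align*}
x&=s\sin t+O(t^7),&\delta x&=\xi_1\cos t+\eta_1\sin t+O(t^3),\\
y&=-\tfrac1{12}s^2t^4+O(t^6),&\delta y&=\xi_2\cos t+\eta_2\sin t-\tfrac13s\xi_1t^3+O(t^4).
\end{align*}
Thus $U_x=4s^3\sin^3t-\frac23s^3t^5+O(t^6)$ and $U_y=4s^2\sin^2t+O(t^6)$, so
\[
\frac{\delta U}{4s^2\sin^2t}=\xi_2\cos t+(\eta_2+s\xi_1\cos t)\sin t+s\eta_1\sin^2t-\tfrac12s\xi_1t^3+O(t^4).
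\]
If this vanishes, the coefficients of $1,t,t^2,t^3$ give in turn $\xi_2=0$, $\eta_2=-s\xi_1$, $\eta_1=0$ and $\xi_1=0$, as required.

In case (ii), use normal modes centered at the critical point. The quadratic part of $U$ is $\sum_i\varpi_i^2(\varpi_i^2-1)q_i^2$, and the linearized motion is $q_i=\operatorname{Re}(c_ie^{\sqrt{-1}\varpi_it})$. The frequencies $2\varpi_i$ are distinct and nonzero. A variation that annihilates the quadratic part at all times thus has $\delta(c_i^2)=0$ for every $i$, and so is zero at a point $z_0$ where all $c_i\neq0$. Finitely many times suffice for this conclusion. At those times, $\epsilon^{-2}[U(\varphi_t(\epsilon z))-U(0)]$ converges locally in $C^1$ to its linearized version as $\epsilon\to0$. The point $\epsilon z_0$ therefore has the required property for small $\epsilon$.

\emph{The Standard Map.} By recurrence, there are $a,b\ge1$ and a set of positive area of points $z$ with $\varphi_{-a}z,\,z,\,\varphi_bz\in A$. By \eqref{eq:coc}, the forms $\sum_{-a\le k<0}d\sqrt{Q_k}$ and $\sum_{0\le l<b}d\sqrt{Q_l}$ both vanish on $E(z)$. Lift the map to the plane, and restrict to a subset of positive area on which the integers in \eqref{eq:Q} are constant. The $Q_k$ are now entire functions on $\mathbb C^2$, and by analyticity
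\begin{equation}\label{eq:wedge}
\sum_{-a\le k<0\le l<b}\frac{dQ_k\wedge dQ_l}{\sqrt{Q_k}\sqrt{Q_l}}=0
\end{equation}
on an open set.

Each $Q_k$ vanishes to first order on two distinct irreducible curves
\[
\Gamma_k^\pm:\quad y_{k+1}+i_k=\pm\sqrt{-1}\,(\kappa\sin2\pi x_k+j_k),
\]
which are graphs over $x_k\in\mathbb C$. On $\Gamma_k^\pm$, the coordinate $x_{k+1}$ is a transcendental entire function of $x_k$. For transcendental entire $f$ and $g$, the Nevanlinna characteristic satisfies $T(r,f\circ g)/T(r,g)\to\infty$ \cite{Cl}. Since $x_{l+1}=2x_l-x_{l-1}+\kappa\sin2\pi x_l$, induction gives $T(r,x_l)=o(T(r,x_{l+1}))$ for all $l\ge k$. So for $l>k$ the function $x_l$ is transcendental on $\Gamma_k^\pm$, and hence not injective. It is injective on $\Gamma_l^\pm$. All these curves are therefore distinct.

Consequently no nonempty product of distinct $Q_k$ is the square of a meromorphic function. By the theory of quadratic field extensions, the products of distinct $\sqrt{Q_k}$ are linearly independent over the meromorphic functions on $\mathbb C^2$. Then \eqref{eq:wedge} forces $dQ_{-1}\wedge dQ_0\equiv0$.

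Use the coordinates $(x_{-1},x_0)$, so that $y_0=x_0-x_{-1}$. On the line $y_0+i_{-1}=0$ we have $\partial Q_{-1}/\partial x_0=0$. On the same line, $\partial Q_{-1}/\partial x_{-1}$ and $\partial Q_0/\partial x_0$ are trigonometric polynomials with leading terms $\kappa K\sin4\pi x_0$ and $2\kappa K\sin4\pi x_0$. So $dQ_{-1}\wedge dQ_0\not\equiv0$, a contradiction.
\end{proof}

\subsection{The square-root law in the benchmark systems}

We do not know which periodic orbits belong to a given chaotic component, so the criterion for alternative (b) cannot be checked by computing a few of them. For the Standard Map we use instead their dependence on $K$.

\begin{theorem}\label{th:4}
There is a countable set $\mathcal K\subset\R$ such that, for $K\notin\mathcal K$, the arclength LD satisfies \eqref{eq:sqrt} on every chaotic component of the Standard Map.
\end{theorem}

\begin{proof}
\emph{The exceptional set.} A periodic orbit is a periodic real sequence with
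\begin{equation}\label{eq:per}
x_{k+1}-2x_k+x_{k-1}+m_k=\kappa\sin2\pi x_k,\qquad m_k\in\mathbb Z .
\end{equation}
Its step lengths are the norms of the vectors
\[
w_k=(x_{k+1}-x_k+i_k,\ x_{k+1}-2x_k+x_{k-1}+j_k),
\]
for suitable integers $i_k,j_k$. By the implicit function theorem, the pairs of hyperbolic periodic orbits that avoid $\N$ lie on countably many analytic arcs, parametrized by intervals of $K$, along which all these integers are constant. On each arc, the difference of the two mean step lengths is analytic in $K$. Let $\mathcal K$ consist of $0$ and the isolated zeros of these functions. If two such orbits have equal means at $K\notin\mathcal K$, they have equal means at all nearby parameters.

\emph{Choice of two orbits.} Suppose that $K\notin\mathcal K$ and that (a) holds on a component. Then all admissible orbits have the same mean. Fix one of them, $\mathcal O'$. Consider the following conditions on a point of the torus, expressed through three consecutive positions of its orbit:
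\begin{itemize}
\item $x_1-x_0\notin\mathbb Z$;
\item $|\sin2\pi x_{-1}|$ differs from $0$, from $|\sin2\pi x_0|$, from $|\sin2\pi x_1|$, and from all values of $|\sin2\pi x|$ on $\mathcal O'$.
\end{itemize}
They define an open set of full area. By Lemma~\ref{lem:close}, some admissible orbit $\mathcal O$ has a point in it.

\emph{Algebraic independence.} Regard all the positions $X_i$ of $\mathcal O$ and $\mathcal O'$ as analytic germs in $\kappa$. Choose among them a basis $t=(t_1,\dots,t_m)$ of their $\mathbb Q$-span modulo constants. Every $X_i$ is an affine function of $t$. By \eqref{eq:per}, so is $b_i:=\kappa\sin2\pi X_i$. We have $m\ge1$, since otherwise both $x_{-1}$ and $\kappa\sin2\pi x_{-1}\ne0$ would be constant.

Ax's theorem \cite{Ax} states that if $m\ge1$ analytic germs $t_j$ in one variable are $\mathbb Q$-linearly independent modulo constants, then the $t_j$ and $e^{2\pi\sqrt{-1}\,t_j}$ generate a field of transcendence degree at least $m+1$ over $\mathbb C$. In our case
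\begin{equation}\label{eq:exp}
e^{2\pi\sqrt{-1}X_i}=\pm\sqrt{1-b_i^2/\kappa^2}+\sqrt{-1}\,b_i/\kappa
\end{equation}
is algebraic over $\mathbb C(\kappa,t)$. Hence $\kappa,t_1,\dots,t_m$ are algebraically independent.

In particular, no $\kappa^2-b_i^2$ vanishes identically along the arc. Move the base point slightly so that none vanishes there; the open conditions above persist. We can now use the following principle: an algebraic function of $(\kappa,t)$ that is analytic near the base point and vanishes along the arc vanishes identically. Otherwise the constant term of its minimal polynomial, after clearing denominators, would be a nonzero polynomial vanishing along the arc.

\emph{The position $x_{-1}$ is a free variable.} Suppose that $\sum n_iX_i$ is constant, where the $n_i$ are integers, the sum involves only $x_{-1},x_0,x_1$ and positions of $\mathcal O'$, and the coefficient of $x_{-1}$ is nonzero. Exponentiate and substitute \eqref{eq:exp}. By the principle, the resulting identity holds with $\kappa$ and $t$ as independent variables. Its logarithmic derivative in $\kappa$, with $t$ frozen at the base point, gives
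\[
\sum_i\pm\frac{n_ib_i}{\sqrt{\kappa^2-b_i^2}}=0 .
\]
Continue this identity in $\kappa$ through the upper half-plane toward the value $|b_i|\neq0$ that belongs to $x_{-1}$. By the choice of $\mathcal O$, exactly one term is unbounded, which is impossible.

We may therefore choose the basis so that $t_1=x_{-1}$, while $x_0$, $x_1$ and the positions of $\mathcal O'$ depend only on $t_2,\dots,t_m$.

\emph{Convexity.} By the principle, the equality of the two mean step lengths holds for all $t$ near the base point. The mean on $\mathcal O'$ does not depend on $t_1$. The mean on $\mathcal O$ is an average of the functions $\|w_k\|$, each convex in $t_1$. One of them is
\[
\|w_0\|=\sqrt{(x_1-x_0+i_0)^2+(t_1+x_1-2x_0+j_0)^2},
\]
which is strictly convex in $t_1$ because $x_1-x_0+i_0\ne0$. This contradiction excludes (a).
\end{proof}

For the H\'enon--Heiles system we obtain the corresponding statement for almost every power of the speed. Such integrands are a common variant of arclength \cite{Ma}.

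\begin{proposition}\label{pr:p}
Fix $0<\mathcal E<1/6$. For all but countably many $p>0$, the LD with $\F=\|\mathbf f\|^p$ satisfies \eqref{eq:sqrt} on every chaotic component of $M_{\mathcal E}$.
\end{proposition}

\begin{proof}
There are countably many components. Fix one, together with an admissible orbit. The difference between the means of $\|\mathbf f\|^p$ on the orbit and on the component is entire in $p$. If it has uncountably many zeros, it vanishes identically. Then $\log\|\mathbf f\|$, and hence $U$, has the same distribution on both. Let $u_0$ be the maximum of $U$ on the orbit. The orbit spends a fraction at least $C^{-1}\sqrt\delta$ of its period in $\{|U-u_0|\le\delta\}$. We show that this set has volume $O(\delta^{2/3})$, which is a contradiction.

The Liouville measure projects to a multiple of area on a compact subset of the disk $r<1$. In polar coordinates $U=\frac43r^3\sin3\phi+r^4$, whose only critical point in this disk is the origin. If $u_0\ne0$, the area is therefore $O(\delta)$. If $u_0=0$, the disk $r\le\delta^{1/3}$ contributes $O(\delta^{2/3})$. For each larger $r$, the angles with $|\sin3\phi+\frac34r|\le\frac34\delta r^{-3}$ have measure $O(\delta r^{-3})$. Integration against $r\,dr$ again gives $O(\delta^{2/3})$.
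\end{proof}

\subsection{Classification thresholds}

In \cite{JG} the threshold for $\DL$ is read from a histogram. The growth laws give explicit choices.

\begin{corollary}
Consider the arclength LD for any system in Proposition~\ref{pr:N}.
\begin{itemize}
\item[(i)] If $\tau=s\log(1/\sigma)$ with $s>0$, then on the chaotic set
\[
\frac{\log\DL}{\log(1/\sigma)}\longrightarrow\min\{s\lambda(x),1\}-1\qquad\text{in probability.}
\]
If $a>0$, $\mu(\lambda=a)=0$ and $s=1/(2a)$, the test $\DL>\sqrt\sigma$ identifies the set $\{\lambda>a\}$ with error probability tending to zero.
\item[(ii)] Let $\tau/\log(1/\sigma)\to\infty$, and declare $x$ chaotic when $\DL>\Theta$. In each row below, the probability that $x$ is chaotic or regular and receives the wrong label tends to zero.
\begin{center}
\begin{tabular}{lll}
\hline
System & Integration time & Threshold $\Theta$\\
\hline
Flows of Proposition~\ref{pr:N} & $\sigma\tau\to0$ & $(\sigma\tau)^{1/2}$\\
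Standard Map, $K\ne0$ & $\sigma\tau^2\to0$ & $\sigma^{1/2}\tau$\\
Standard Map, $K\notin\mathcal K$ & $\sigma\tau^{3/2}\to0$ & $\sigma^{1/2}\tau^{5/4}$\\
\hline
\end{tabular}
\end{center}
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{th:1} with $\eta=1/\log(1/\sigma)$ and from $\DL\le C\tau$. In part (ii), the relevant bound of Theorem~\ref{th:3} is $o(\Theta)$ in every row. For chaotic points in the first two rows, apply Theorem~\ref{th:1} with $\eta=\Theta$ on $\{\lambda>2\varepsilon\}$ and let $\varepsilon\to0$. In the third row $\Theta=o(\sqrt\tau)$, and Theorem~\ref{th:4} applies on each of the countably many components.
\end{proof}

For $\sigma=10^{-8}$ and $\tau=10^4$, the first row gives $\Theta=10^{-2}$. The thresholds found empirically in \cite{JG} for the H\'enon--Heiles system with these values lie between $10^{-3}$ and $10^{-2}$.

\section{Conclusions}\label{sec:con}

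We have proved that one random neighbor and one accumulated scalar suffice to detect chaos with high probability. The difference LD grows at the maximal Lyapunov rate until the separation saturates, and it continues to detect chaotic orbits at all later times. In low dimension it is afterwards either bounded in probability or at least of order $\sqrt\tau$, however slowly correlations decay. For the Standard Map the second alternative holds outside a countable set of parameters.

The results are asymptotic as $\sigma\to0$, and give no error rate at a fixed separation. We cannot decide whether a given nonzero $K$ lies in $\mathcal K$, or whether $p=1$ is exceptional in Proposition~\ref{pr:p}, although Theorem~\ref{th:1} applies in either case. At a fixed energy the neighbor is taken on the same energy surface; neighbors in arbitrary directions are covered by Theorems~\ref{th:1} and~\ref{th:3} after averaging over the energy. Orbits with zero exponent that are not on Diophantine tori are controlled only by \eqref{eq:up}. Finally, we do not show that the chaotic set has positive volume. For the Standard Map at large $K$, this is the subject of the recent preprints \cite{OA,Sl}, on which our proofs do not depend.

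\end{document}
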